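# Prioritized embeddings of trees without folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filtser, Gottlieb and Krauthgamer, and independently Elkin and Neiman, proved that every weighted tree with ordered vertices $x_1,\dots,x_n$ embeds isometrically into $\ell_\infty$ so that $x_j$ is nonzero only in the first $O(\log j)$ coordinates. Both proofs repeatedly fold the tree onto itself. We give a short, self-contained proof that merges neighbouring subtrees and treats each priority requirement as one linear equation. We also give a short proof of the theorem of Filtser, Gottlieb and Krauthgamer that general metrics admit no prioritized dimension, extending it from distortion below $3/2$ to distortion below $2$.

## 1. Introduction

Let $x_1,\dots,x_n$ be an ordering of the points of a metric space. Following Elkin, Filtser and Neiman [3], a map $f=(f_1,f_2,\dots)$ into $\ell_\infty$ has *prioritized dimension* $\alpha$ if $f_i(x_j)=0$ whenever $i>\alpha(j)$. The function $\alpha$ may not depend on $n$.

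**Theorem 1.** *Let $T$ be a finite tree with nonnegative edge lengths and path distance $d$, and let $x_1,\dots,x_n$ be any ordering of its vertex set $V$. There is a map $f:V\to\ell_\infty$ such that*
$$\|f(u)-f(v)\|_\infty=d(u,v)\qquad\text{for all }u,v\in V,$$
*and $f_i(x_j)=0$ whenever $i>8\log_2 j+30$.*

### Previous work

Linial, London and Rabinovich [8] embedded every $n$-vertex tree isometrically into $\ell_\infty^{O(\log n)}$ by recursing on balanced separators. A tree with $t$ leaves and positive edge lengths needs at least $\log_2 t$ coordinates [6], so the logarithmic order in Theorem 1 is optimal. Without priorities, Chalmers [2] recently showed that $\lceil 1.163\log_2 t\rceil$ coordinates suffice.

Theorem 1, with the bound stated as $O(\log j)$, is due to Filtser, Gottlieb and Krauthgamer [5, Theorem 4.2] and, independently, to Elkin and Neiman [4, Theorem 1]. These are the only proofs I know of. Both have three layers.

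1. They define the *folding* of a path about its midpoint, which produces a new tree, and analyse which distances survive.
2. They prove a terminal lemma: any $k$ vertices can be folded to one point, with the damaged distances recorded in $O(\log k)$ coordinates. In [5], a separator induction builds the folded tree and the coordinates together. In [4], a separator induction is run on the folding points.
3. They cut the ordering into blocks of doubly exponential size, apply the terminal lemma along a sequence of successively folded trees, and compose the maps.

### What is new

Our proof replaces all three layers by one repeated step. We pair up neighbouring subtrees and build one coordinate that serves all the pairs, with a free slope in $[-1,1]$ for each pair. Making the coordinate vanish on $x_1,\dots,x_k$ imposes $k$ linear equations, so all but $k$ slopes can be taken to be $\pm1$. The pairs with slope $\pm1$ have their distances recorded exactly and are merged. The others wait for a later round.

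The position of the high-priority vertices in the tree therefore never enters the argument. In fact the same proof handles arbitrary linear constraints (see the remark in Section 2).

The ingredients are classical, and we prove what we use. The pairing is the one in Frederickson's topology trees [7]. The rounding is the elementary step in Beck and Fiala's argument [1]. Defining coordinates by signed edge lengths goes back to [8, 6]. The contribution is to combine them so that priorities cost only a dimension count.

Section 3 is independent of the rest and treats the impossibility theorem for general metrics [5, Theorem 2.2].

## 2. Proof of Theorem 1

**Lemma 2 (pairing).** *A tree with $m\ge1$ edges and maximum degree at most $3$ has a matching of more than $m/6$ edges, each with an endpoint of degree at most $2$.*

*Proof.* Let $b$ vertices have degree $3$. Summing degrees gives $2m\ge(m+1)+2b$, so $b<m/2$. These vertices span at most $b$ edges, so more than $m/2$ edges have an endpoint of degree at most $2$. Properly colour the edges of the tree with three colours, greedily from a root. More than $m/6$ of those edges receive the same colour. ∎

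**Lemma 3 (rounding).** *Every system of $k$ homogeneous linear equations in $N$ real unknowns has a solution in $[-1,1]^N$ with all but at most $k$ entries equal to $\pm1$.*

*Proof.* Among the solutions in $[-1,1]^N$, which include $0$, choose $\lambda$ with the fewest entries in $(-1,1)$. If there are more than $k$ such entries, the system has a nonzero solution $\mu$ supported on them. Increase $s$ from $0$ until one of these entries of $\lambda+s\mu$ first reaches $\pm1$. The resulting solution contradicts the choice of $\lambda$. ∎

*Proof of Theorem 1.* We may assume that $T$ has maximum degree at most $3$. Indeed, expand each vertex of larger degree into a path of zero-length edges, attach its old edges to distinct vertices of that path, and put the new vertices at the end of the ordering.

We maintain a list of $1$-Lipschitz functions $V\to\mathbb R$ and a partition of $V$ into connected *clusters*. Let $Q$ be the tree whose vertices are the clusters and whose edges are the edges of $T$ between clusters. The invariants are:

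* **(a)** $Q$ has maximum degree at most $3$.
* **(b)** For distinct $u,v$ in the same cluster, some function $\varphi$ in the list has $|\varphi(u)-\varphi(v)|=d(u,v)$.

Initially the list is empty and the clusters are singletons. While $Q$ has $m\ge1$ edges, perform the following round.

**One round.** Take a matching $M$ of $Q$ from Lemma 2. For each edge $e=ab\in M$, joining clusters $A\ni a$ and $B\ni b$, let $T_e$ be the subtree induced by $A\cup B$. These subtrees are disjoint. Orient $T_e$ by directing the edges inside $A$ towards $a$, the edge $e$ from $a$ to $b$, and the edges inside $B$ away from $b$.

For $\lambda\in\mathbb R^M$, define $\varphi_\lambda:V\to\mathbb R$ by $\varphi_\lambda(x_1)=0$ and the following increments along the edges $yz$ of $T$:
$$
\varphi_\lambda(z)-\varphi_\lambda(y)=
\begin{cases}
\lambda_e\,d(y,z)&\text{if $y\to z$ is a directed edge of $T_e$},\\
0&\text{if $yz$ lies in no $T_e$.}
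\end{cases}
$$
Since $T$ is a tree, $\varphi_\lambda$ is well defined. It depends linearly on $\lambda$, and it is $1$-Lipschitz when $\lambda\in[-1,1]^M$. In $T_e$, every path from a vertex of $A$ to a vertex of $B$ is directed, so
$$
\varphi_\lambda(v)-\varphi_\lambda(u)=\lambda_e\,d(u,v)\qquad(u\in A,\ v\in B).\tag{1}
$$

Put $k=\lfloor m/12\rfloor$, and choose $\lambda$ by applying Lemma 3 to the equations
$$
\varphi_\lambda(x_j)=0\qquad(1\le j\le k).\tag{2}
$$
Add $\varphi_\lambda$ to the list. For each $e\in M$ with $\lambda_e=\pm1$, merge the two clusters joined by $e$.

Invariant (a) persists because a merged cluster has degree at most $2+3-2=3$ and other degrees do not change. Invariant (b) persists by (1). There are at least $|M|-k>m/12$ merges, so fewer than $11m/12$ edges remain in $Q$.

**The embedding.** The process ends with a single cluster. Let $f_1,\dots,f_D$ be the functions in the list in *reverse* order of creation, and put $f=(f_1,\dots,f_D,0,0,\dots)$. Each $f_i$ is $1$-Lipschitz, so $f$ is isometric by (b).

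Let $m_i$ be the value of $m$ at the start of the round that created $f_i$. Then $m_1\ge1$ and $m_{i+1}>\frac{12}{11}m_i$. Since $(12/11)^8>2$, we get $m_i\ge2^{(i-1)/8}$. If $8\log_2j+30<i\le D$, then
$$m_i>2^{29/8}\,j>12j,$$
and (2) gives $f_i(x_j)=0$. ∎

**Remark.** The proof uses only that $\varphi\mapsto\varphi(x_j)$ is linear. Let $L_1,L_2,\dots$ be any linear functionals on $\mathbb R^V$, and let them ignore the vertices added in the degree reduction. Replacing (2) by $L_j(\varphi_\lambda)=0$ for $j\le k$ gives an isometric embedding with
$$L_j(f_i)=0\qquad\text{whenever } i>8\log_2j+30.$$
For example, given any nonempty sets $S_1,S_2,\dots\subseteq V$, we can make the barycentre of every $f(S_j)$ vanish beyond its first $O(\log j)$ coordinates.

## 3. General metrics

A map $f$ has *distortion* at most $t$ if, after scaling, $d(u,v)\le\|f(u)-f(v)\|_\infty\le t\,d(u,v)$ for all $u,v$.

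Filtser, Gottlieb and Krauthgamer [5, Theorem 2.2] showed that no function $\alpha$ bounds the prioritized dimension of all finite metrics at distortion $t<3/2$. Their proof uses a random bipartite graph, a counting lower bound of Matoušek, and auxiliary embeddings for the pairs at distances $1$ and $2$.

An explicit example avoids all three and covers every $t<2$. We keep their idea of two high-priority hubs, and count antipodal pairs as they do for $\ell_p$ spaces and cycles [5, Theorems 3.2 and 5.1].

**Theorem 4.** *For every $n\ge2$ there is a metric space with $2n+2$ points, including points $x_1,x_2$, such that every embedding into $\ell_\infty$ with distortion $t<2$ maps $x_1$ and $x_2$ to vectors differing in at least $n/2$ coordinates. Hence no function $\alpha:\mathbb N\to\mathbb N$ bounds the prioritized dimension of all finite metrics at distortion below $2$.*

*Proof.* Take the shortest-path metric of the graph on $x_1,x_2,a_1,\dots,a_n,b_1,\dots,b_n$ with

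* edges $x_1a_i$ and $x_2b_i$ of length $1$, for all $i$;
* edges $a_ib_j$ of length $2$, for all $i\ne j$.

A path from $a_i$ to $b_i$ must use an edge of length $2$. If it uses only one, say $a_pb_q$, then $p\ne i$ or $q\ne i$, so it also uses two edges of length $1$. Thus $d(a_i,b_i)\ge4>2t$.

Let $f$ be an embedding with distortion $t$, scaled as above. For each $i$, choose a signed coordinate $\varphi_i\in\{\pm f_1,\pm f_2,\dots\}$ with $\varphi_i(a_i)-\varphi_i(b_i)>2t$. Since $\varphi_i$ is $t$-Lipschitz,
$$\varphi_i(x_1)-\varphi_i(x_2)\ \ge\ \varphi_i(a_i)-\varphi_i(b_i)-2t\ >\ 0 .$$
The functions $\varphi_i$ are distinct, because $\varphi_i=\varphi_j=\varphi$ with $i\ne j$ would give
$$4t<\big(\varphi(a_i)-\varphi(b_j)\big)+\big(\varphi(a_j)-\varphi(b_i)\big)\le2t+2t .$$
So at least $n/2$ coordinates distinguish $x_1$ from $x_2$. Prioritized dimension $\alpha$ would therefore force $\max\{\alpha(1),\alpha(2)\}\ge n/2$ for every $n$, which is impossible. ∎
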